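\documentclass[prl,aps,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Charge, heat and entanglement at a fractional quantum Hall point contact:
an exact solution in terms of exclusion statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The charge that tunnels between two Laughlin edges at zero temperature has a known
distribution, found by Saleur and Weiss from the Bethe ansatz. Tunneling also heats
the edges and entangles them. In this Letter we obtain in closed form the joint
statistics of charge and heat for any filling fraction and, for electron tunneling,
the production rates of all R\'enyi entropies of integer order $\alpha\ge2$. They are
those of an ideal gas with Haldane exclusion statistics, whose fugacity at each energy
is the golden rule rate. The result is self-dual, and it fixes every cumulant of the
heat in terms of those of the charge, with no free parameter. We derive it to all
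orders of the Keldysh expansion, without using the Bethe ansatz.
\end{abstract}
\maketitle

A point contact between fractional quantum Hall edges is one of the few strongly
interacting conductors whose fluctuations can be both measured and calculated. Its
shot noise revealed the charge of the Laughlin quasiparticles \cite{exp}, and is known
through the whole crossover from weak to strong backscattering \cite{FLS}. A tunneling
event does more than move a charge, however. It releases an energy, which the two edges
share at random, and it leaves the edges entangled. Both effects probe the outgoing
many-body state in more detail than the charge does.

For free electrons, the statistics of charge \cite{LL} and heat \cite{KP} and the
entanglement \cite{KL} all follow from the transmission probability. With interactions,
Saleur and Weiss \cite{SW} found all the cumulants of the charge at $T=0$ from the Bethe
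ansatz. They checked the lowest orders of the Keldysh expansion, and conjectured the
cancellations needed beyond them (see also \cite{HW}). The integrable approach was later
extended to the statistics at $T>0$ \cite{KS}. It deals with the odd combination of the
two edge fields, whereas the heat and the entropy of one edge mix the odd and even
combinations. To our knowledge, heat noise has so far been treated only at low orders in
the tunneling \cite{heat}, or for junctions equivalent to free fermions, like that of a
metal with a $\nu=1/3$ edge \cite{Zamoum}. Entanglement has been calculated for a quench
without bias \cite{Hsu}, and numerically at finite bias \cite{num}. Here we determine
both to all orders at finite bias.

We work at $T=0$ in the scaling limit, with $\hbar=e=1$. The tunneling particle has
charge $e^*$ and exponent $g$. For quasiparticles $e^*=g=\nu$, and for electrons $e^*=1$,
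$g=1/\nu$. On each edge, the operators $\psi^\pm$ that create and destroy it at the
contact have the correlators
\begin{equation}
\langle\psi^{\sigma_1}(t_1)\cdots\psi^{\sigma_p}(t_p)\rangle
=\prod_{i<j}[0+i(t_i-t_j)]^{g\sigma_i\sigma_j}
\label{corr}
\end{equation}
if $\sum_j\sigma_j=0$, and zero otherwise. With $\epsilon=e^*V>0$, the tunneling
Hamiltonian in the interaction picture is
\[
\lambda f(t/L)\,(A_++A_-)\;,\qquad A_\pm(t)=e^{\mp i\epsilon t}\psi_1^\pm\psi_2^\mp\;.
\]
The envelope $f$ is a real Schwartz function, which opens the contact for a long time
of order $L$.

Let $S$ be the evolution operator, and $\rho={\rm Tr}_2\,S|0\rangle\langle0|S^\dagger$
the final state of edge 1. Call $N$ the number of particles that this edge has gained, and
$H_1$ its heat, that is, its energy counted from its own chemical potential. The quantity
we study is
\begin{equation}
Z_\alpha(\chi,u)={\rm Tr}_1\left[\rho^\alpha e^{i\chi N+iuH_1}\right]\;.
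\end{equation}
For $\alpha=1$ it is the Fourier transform of the joint distribution of $N$ and $H_1$.
The R\'enyi entropies are $\ln Z_\alpha(0,0)/(1-\alpha)$. The result of \cite{SW} is the
case $\alpha=1$, $u=0$.

We find that $\ln Z_\alpha$ grows at the rate
\begin{equation}
F_\alpha=\int_0^\epsilon\frac{dE}{2\pi}\,
\ln\frac{\Xi_g\left[z(E)^\alpha e^{i\chi+iuE}\right]}{\Xi_g[z(E)]^\alpha}\;,
\label{main}
\end{equation}
where
\begin{equation}
z(E)=\left[\frac{2\pi\lambda}{\Gamma(g)}\right]^2[E(\epsilon-E)]^{g-1}\;,
\end{equation}
and $\Xi_g(y)$ is the solution of
\begin{equation}
\Xi^g-\Xi^{g-1}=y\;,\qquad \Xi_g(0)=1\;.
\label{wu}
\end{equation}
The precise statement is the following. {\it Let $\alpha=1$ and $g>0$, or
$\alpha=2,3,\ldots$ and $g>1$. For every $n$, the coefficient of $\lambda^{2n}$ in
$\ln Z_\alpha$ equals that in $F_\alpha$ times $L\int ds\,f(s)^{2n}$, up to terms $o(L)$.}
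For a nearly rectangular envelope, the last factor is the measuring time $t$.

No regularization is needed for $g<1/2$, which covers quasiparticle tunneling in all
Laughlin states. For larger $g$ the field theory is defined as usual by analytic
continuation in $g$. We then take $L\to\infty$ at generic $g$, and reach the isolated
exceptional values by continuity. The series for $F_\alpha$ converges, and (\ref{main})
continues it to all couplings. We do not prove that the summation commutes with the limit
$L\to\infty$.

Let us first draw the consequences of (\ref{main}), beginning with $\alpha=1$. An
integration by parts turns the Mellin transform of $\ln\Xi_g$ into a beta integral in
$\Xi$. Hence
\[
\ln\Xi_g(y)=\int_{{\rm Re}\,s=1/2}\frac{ds}{2\pi i}\,
\frac{\Gamma(1-s)\Gamma(gs)}{s\,\Gamma[1+(g-1)s]}\;y^s\;.
\]
The integral over $E$ is now Poisson's integral for a Bessel function, and it cancels the
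gamma function in the denominator. For small $\lambda$ the contour can be closed to the
right in each Taylor coefficient in $\chi$ and $u$. Defining the crossover scale by
$z(\epsilon/2)=(V/T_B')^{2(g-1)}$, we get
\begin{align}
F_1&=\sum_{n=1}^\infty\gamma_n\left[e^{in(\chi+u\epsilon/2)}\,{\cal J}_n(u)-1\right]\;,
\label{series}\\
\gamma_n&=\frac{\epsilon}{2\pi}\,
\frac{(-1)^{n+1}\Gamma(\frac32)\Gamma(ng)}{n!\,\Gamma[\frac32+n(g-1)]}
\left(\frac{V}{T_B'}\right)^{2n(g-1)},\nonumber\\
{\cal J}_n&={}_0F_1\left(\tfrac32+n(g-1);-(nu\epsilon/4)^2\right)\;.\nonumber
\end{align}
At $u=0$, the choices $g=\nu$ and $g=1/\nu$ give the two expansions of \cite{SW}.

These two choices describe different Hamiltonians, so their series are derived
independently. They nevertheless continue into each other. Indeed (\ref{wu}) implies
$\Xi_g(y)^g=y\,\Xi_{1/g}(y^{-1/g})$, and rescaling $E$ in (\ref{main}) gives, at equal $T_B'$,
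\begin{equation}
F_1^{(\nu)}(\nu k,u)=ik\frac{\nu V}{2\pi}+iu\frac{\nu V^2}{4\pi}+F_1^{(1/\nu)}(-k,-u)\;.
\label{dual}
\end{equation}
The first two terms are the noiseless charge and heat currents at total backscattering.
The duality between quasiparticles and electrons therefore extends to the full statistics
of heat.

Formula (\ref{main}) has a simple interpretation. The function $\Xi_g$ is the partition
function per state of an ideal gas with exclusion statistics $g$ \cite{HWu}, and
$z(E)\,dE/2\pi$ is the golden rule rate for putting a particle at energy $E$ on one edge
and a hole at $\epsilon-E$ on the other. All the higher orders only enforce the exclusion.
For $g=1$ we recover binomial statistics, with transmission $z/(1+z)$. The $\gamma_n$, which
look like Poisson rates but can be negative \cite{SW}, are the cluster coefficients of this
gas. Exclusion statistics is known to organize the states of a free edge \cite{vES}, and has
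been taken as a model of shot noise \cite{IMO}. Here it follows from the tunneling Hamiltonian.

A measurable consequence concerns the difference $D=H_1-H_2$ of the heats of the two edges.
At long times $H_1+H_2=\epsilon N$, because $e^{iv(H_1+H_2-\epsilon N)}$ merely translates the
envelope by $v$. By (\ref{series}), the cumulants odd in $D$ then vanish, while
\[
\frac{\langle N^lD^{2j}\rangle_c}{t}=\sum_n\gamma_n\,n^{l+2j}
\prod_{i=1}^j\frac{(2i-1)\,\epsilon^2}{2n(g-1)+2i+1}\;.
\]
Since $\gamma_n\propto V^{2n(g-1)+1}$ at fixed $\lambda$, the charge $Q=e^*N$ obeys
\begin{equation}
\left(\frac1V\frac{\partial}{\partial V}\right)^{j}\langle Q^lD^{2j}\rangle_c
=(2j-1)!!\;\langle Q^{l+2j}\rangle_c\;.
\label{rel}
\end{equation}
Neither $\nu$ nor the barrier strength appears. In particular, as the rate (\ref{main})
vanishes at $V=0$, the heat noise is fixed by the shot noise:
\begin{equation}
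4\langle H_1^2\rangle_c=V^2\langle Q^2\rangle_c+\int_0^V\!dV'\,V'\langle Q^2\rangle_c(V')\;.
\end{equation}

This can be tested at all couplings for $g=1/2$, where the odd field is a free fermion
\cite{CFW}. The outgoing fermions with $|k|<\epsilon$ have occupation
$\Lambda^2/(k^2+\Lambda^2)$ and pair amplitude $\Lambda k/(k^2+\Lambda^2)$, where
$\Lambda=4\pi\lambda^2$. The even field stays in its vacuum, so $\langle D^2\rangle$ is the
sum of $\omega^2$ over the emitted odd bosons. Wick's theorem gives
\[
\frac{\langle D^2\rangle}{t}=\frac{\Lambda^2}{8\pi}
\int_{-\epsilon}^\epsilon\!dk\!\int_{-\epsilon}^\epsilon\!dk'\,
\frac{|k-k'|\,(k+k')^2}{(k^2+\Lambda^2)(k'^2+\Lambda^2)}\;.
\]
Applying $\epsilon^{-1}\partial_\epsilon$ yields
$[\Lambda\arctan(\epsilon/\Lambda)-\epsilon\Lambda^2/(\epsilon^2+\Lambda^2)]/\pi$. This is the
known $\langle N^2\rangle_c/t$, as (\ref{rel}) requires.

We now derive (\ref{main}), in four steps. We show that the rates do not depend on the
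envelope, use this freedom to eliminate backward tunneling, evaluate what remains on a ring,
and sum the result.

The expansion of $Z_\alpha$ contains $\alpha$ kets and $\alpha$ bras, which we call lines.
They are joined in a cycle by $2\alpha$ averages (\ref{corr}), taken alternately on edges 1
and 2. A vertex $A_{\sigma_j}(t_j)$ lies on one line and enters the two adjacent averages.
Let $q_j\in\mathbb Z^{2\alpha}$ have the entry $\sigma_j$ for these two averages and zero for
the others. Put $\eta_j=1$, $f_j=f$ on kets and $\eta_j=-1$, $f_j=f^*$ on bras, allowing $f$
to be complex. For a set $B$ of vertices, write $q_B=\sum_{j\in B}q_j$ and
$\sigma_B=\sum_{j\in B}\sigma_j$. Apart from a constant per vertex, $B$ contributes
\begin{align}
I(B)&=\delta_{q_B,0}\int\prod_jdt_j\,f_j(t_j/L)\,e^{-i\epsilon\sigma_jt_j}
\prod_{t_i<t_j}G_{ij}\;,\nonumber\\
G_{ij}&=\left[e^{i\pi\eta_i/2}(t_j-t_i)\right]^{g\,q_i\cdot q_j}\;,
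\label{gas}
\end{align}
except that the ket times are shifted by $u$ in one of the averages. The condition $q_B=0$
says that all kets carry the same net charge $n$, and all bras the charge $-n$. It implies
\begin{equation}
\sum_{i\in B}\eta_i\,q_i\cdot q_j=4n\sigma_j\qquad\text{for every }j\;.
\label{phase}
\end{equation}
The singularities between a ket and a bra carry the $i0$ of (\ref{corr}). They define
distributions, smooth in $u$, for every $g$, because $\prod G_{ij}$ is the boundary value of a
function analytic in a common translation of the bra times. The singularities within a line
define tempered distributions meromorphic in $g$ \cite{Speer}. Identities between the integrals
(\ref{gas}) thus need to be checked only for small $g$, where they converge absolutely.

A term of $\ln Z_\alpha$ with $p$ vertices is a cumulant
$I^c=\sum_P(-1)^{|P|-1}(|P|-1)!\prod_{B\in P}I(B)$, where $P$ runs over the partitions of the
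vertices. The first step is to prove that
\begin{equation}
I^c=c\,L\int ds\prod_{j=1}^pf_j(s)+o(L)\;,
\label{lemma}
\end{equation}
with $c$ independent of $f$ and meromorphic in $g$. The domain is ${\rm Re}\,g>0$ for
$\alpha=1$, and ${\rm Re}\,g>1$ otherwise. The argument makes the dipole picture of \cite{CFW}
quantitative.

Take $\ell=L^\delta$ with $\delta>0$ small. Let $\theta$ be a smooth even function, equal to 1
on $[-1,1]$ and to 0 outside $[-2,2]$. Insert $1=\prod_{i<j}[\theta_{ij}+(1-\theta_{ij})]$ in
$I(B)$, with $\theta_{ij}=\theta[(t_i-t_j)/\ell]$, and expand. We call molecules the sets
connected by factors $\theta_{ij}$. Their size is $O(\ell)$. If a molecule $A$ has
$\sigma_A\ne0$, the integrand oscillates when $A$ is translated rigidly. Each integration by
parts in this direction acts on an envelope, or on a factor $(1-\theta_{ij})G_{ij}$ linking $A$
to the rest, and gains at least $1/\ell$. These terms are smaller than any power of $L$, and we
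keep only neutral molecules, $\sigma_A=0$.

For a union $B$ of such molecules, let $w(B)$ be $\delta_{q_B,0}$ times the product of
$(1-\theta_{ij})G_{ij}$ over the pairs in different molecules. Then $I^c$ is a sum of integrals
of three factors: the internal weights of the molecules, the envelopes, and the cumulant $U$ of
$w$ with respect to the molecules. The function $U$ is smooth. We claim that $U$ and its time
derivatives, up to any fixed order, are bounded by
\begin{equation}
\ell^{\,C}\Big/\Big(d\prod_ad_a\Big)\;.
\label{bound}
\end{equation}
Here the $d_a$ are those gaps between consecutive vertices that exceed $2\ell$, $d$ is $\ell$
plus the diameter of the configuration, and $C$ denotes constants independent of $\delta$.

To see this, split the set of vertices at its largest gap, then each part at its largest gap,
and so on while the gap exceeds $2\ell$. This produces a binary tree of sets $X$ and breaks no
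molecule. Let $r_X$ be the gap at which $X$ is split, with $r_X=\ell$ for the leaves. For $X$
other than the root, let $x_X\le1$ be the ratio of $r_X$ to the value for its parent. If $i$ and
$j$ are separated at $X$, then $|t_i-t_j|/r_X$ is 1 plus a polynomial in the $x$'s with bounded
nonnegative coefficients. The shift $u$ is treated as a small displacement inside the leaves.
Collecting powers, we have
\[
w(B)=\delta_{q_B,0}\;\tilde w(B)\prod_Xx_X^{\,g\,q_{B\cap X}^2/2}\;,
\]
where $\tilde w$ is smooth in the $x_X$, now regarded as independent variables, with derivatives
$O(\ell^C)$. For $\alpha=1$ all the exponents vanish. For $\alpha\ge2$ the entries of
$q_{B\cap X}$ add up to $2\sigma_{B\cap X}=0$, so that $q_{B\cap X}^2$ is zero or at least 2. Each
exponent is then zero or has real part above 1. In both cases the mixed derivative
$(\prod_X\partial/\partial x_X)\,U$ is $O(\ell^C)$.

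Now set one $x_X$ to zero. Then $w(B)$ vanishes unless $q_{B\cap X}=q_{B\setminus X}=0$. Seen from
outside, all the vertices of $X$ sit at one point, so the powers of the distances between $B\cap X$
and $B\setminus X$ cancel. The phases in (\ref{gas}) cancel too. For the vertices earlier than $X$
this follows from $q_{B\cap X}=0$. For the later ones it follows from (\ref{phase}), applied to
$B\cap X$, since they form neutral molecules. Hence $w(B)=w(B\cap X)\,w(B\setminus X)$ for all $B$,
and the cumulant $U$ vanishes. Integrating the mixed derivative from the faces $x_X=0$ gives
$|U|\le\ell^C\prod_Xx_X$. Since every split has two children, this is (\ref{bound}). A time
derivative acts through $d_a^{-1}x_X\partial/\partial x_X$ or on the gaps inside the leaves. It
preserves both the form of $w$ and the vanishing on the faces, so the bound persists.

The internal weights are distributions of finite order supported on a scale $\ell$. Integrating
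them costs only another factor $\ell^C$. Next, evaluate all the envelopes at the time of one vertex.
After integration over this time, the change in their product is $O(\min(d,L))$. By (\ref{bound}),
the integral over the gaps then gives
\[
I^c=c(\ell)\,L\int ds\prod_jf_j(s)+O(\ell^C\ln^pL)\;,
\]
where $c(\ell)$ is a convergent integral that involves neither $f$ nor $L$. Choose $\delta$ so that
$\ell^{2C}\le L^{1/2}$. As $I^c$ does not depend on $\ell$, comparing the cutoffs $\ell$ and
$\ell'\in[\ell,\ell^2]$ shows that $c(\ell)-c(\ell')=O(\ell^{-1/3\delta})$. So $c(\ell)$ converges,
locally uniformly in $g$ away from the poles, and (\ref{lemma}) follows. The same estimates hold for
derivatives in $u$.

The second step removes backward tunneling. Give $A_\pm$ independent couplings $\lambda_\pm$. Let
$S_+$ be the evolution operator at $\lambda_-=0$, and put $R=S_+^{-1}S$. By (\ref{corr}),
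\[
A_\sigma(t)A_{\sigma'}(t')=e^{2\pi ig\sigma\sigma'}A_{\sigma'}(t')A_\sigma(t)\;,\qquad t>t'\;.
\]
We use a device of Bazhanov, Lukyanov and Zamolodchikov \cite{BLZ}, and differentiate with respect
to the initial time $t_0$ of the evolution. This gives
$\partial_{t_0}R=if(\lambda_+[R,A_+]+\lambda_-RA_-)$. The part $R_m$ of net charge $m$ thus obeys
\begin{align*}
\partial_{t_0}R_m=if\Big[&\lambda_+\left(1-e^{-2\pi ig(m-1)}\right)R_{m-1}A_+\\
&+\lambda_-R_{m+1}A_-\Big]\;,
\end{align*}
with $R=1$ at $t_0=+\infty$. The step from charge 0 to charge 1 has zero weight. By induction on
the order, $R_m=0$ for all $m>0$. (The product $S=S_+R$ parallels the triangular factorization of
the universal $R$-matrix \cite{KT}.)

Choose now the complex envelope $f(s)=\int_0^1d\omega\,\hat f(\omega)e^{i\omega s}$, where $\hat f$
is smooth, positive on $(0,1)$ and zero elsewhere. Consider a term of $R|0\rangle$ with at least one
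vertex, and translate all its times by $\tau$. In the upper half plane of $\tau$, the correlators are
analytic and polynomially bounded, $e^{-i\epsilon m\tau}$ is bounded since $m\le0$, and $f$ decays
faster than any power. The integral over $\tau$ therefore vanishes. For this envelope we have
exactly
\begin{equation}
S|0\rangle=S_+|0\rangle\;,
\label{direct}
\end{equation}
together with the adjoint relation for the bras.

Take a coefficient of $\ln Z_\alpha$ with $p_1\ge1$ ket vertices and $p_2\ge1$ bra vertices, at least
one of them backward. It vanishes by (\ref{direct}). On the other hand $\int ds\,f^{p_1}(f^*)^{p_2}>0$,
because the convolution powers of $\hat f$ overlap. So its constant $c$ in (\ref{lemma}) is zero, and
the coefficient is $o(L)$ for {\it every} envelope. The terms with only ket or only bra vertices add up
to $\alpha\ln|\langle0|S|0\rangle|^2$. For real $f$ they are fixed by unitarity, $Z_1(0,0)=1$. Writing
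$Z_\alpha^+$ for $Z_\alpha$ calculated with $S_+$, we arrive at
\begin{equation}
\ln Z_\alpha=\ln Z_\alpha^+(\chi,u)-\alpha\ln Z_1^+(0,0)+o(L)\;.
\label{reduce}
\end{equation}
For $\alpha=1$ and $u=0$, this is the cancellation conjectured in \cite{SW}.

The third step is to calculate the constants $c$ of $Z^+_\alpha$ on a ring. Replace $t_i-t_j$ in
(\ref{corr}) by $(L/\pi)\sin[\pi(t_i-t_j)/L]$, put $f=1$, and integrate over one period. Each line
now has $n$ vertices. With $\zeta_j=e^{2\pi it_j/L}$, primes for the bra, and $\Delta$ the Vandermonde
determinant, each average becomes
\[
K=\left(\frac{2\pi}{L}\right)^{gn}|\Delta(\zeta)\Delta(\zeta')|^g
\prod_{i,j}\frac{(\zeta_i/\zeta_j')^{g/2}}{(1-\zeta_i/\zeta_j')^{g}}\;.
\]
Put $M=\epsilon L/2\pi$. The only factor of the integrand that is not periodic is
$\exp[-2\pi i(M-gn)\sum_j\sigma_jt_j/L]$. The ring integral $Y_n$ is thus defined when $m=M-gn$ is an
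integer. Its part with neutral molecules only, $\hat Y_n(M)$, is defined for all $M$, since
$\sum_j\sigma_jt_j$ is then a sum of dipole moments and is $O(\ell)$. At integer $m$, the two differ by
less than any power of $L$.

The terms of $\ln\sum_n\hat Y_n$ obey (\ref{lemma}) with the same $c$ as on the line, and with the
integral over $s$ replaced by 1. To check this, cut the ring at the largest gap. The integrand is
then that of (\ref{gas}) times powers of $\sin y/y$, where $y=\pi(t_j-t_i)/L$ stays away from $\pm\pi$.
These factors are smooth in the $x_X$ and in $r_{\rm root}/L$, and they respect the factorization at
$x_X=0$. They change $U$ by $O(d/L)$ times (\ref{bound}). The range of integration changes only for
$d>L/2$. Both effects are within the error found above.

We evaluate $Y_n$ with the Jack polynomials $P_\mu$ of parameter $1/g$, as was done for the
equilibrium Coulomb gas in \cite{FLeS}. They are labeled by integers $\mu_1\ge\dots\ge\mu_n\ge0$,
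or by the momenta $k_j=\mu_j+g(n-j+\frac12)$, and have the following properties \cite{Mac}. They are
orthogonal on the torus with the weight $|\Delta|^{2g}$. They give the expansion
$\prod_{i,j}(1-\zeta_i/\zeta_j')^{-g}=\sum_\mu b_\mu P_\mu(\zeta)P_\mu(1/\zeta')$, where
\[
\frac{b_\mu}{n!}\int\frac{d^nt}{L^n}\,|\Delta|^{2g}|P_\mu|^2
=\prod_{j=1}^n\frac{\Gamma(k_j+g/2)}{\Gamma(g)\Gamma(k_j+1-g/2)}\;.
\]
Finally, $P_\mu(1/\zeta)\prod_j\zeta_j^m=P_{\bar\mu}(\zeta)$ with $\bar\mu_j=m-\mu_{n+1-j}$. This
relation and the orthogonality extend to negative parts.

Let $\Psi_\mu\propto|\Delta|^gP_\mu\prod_j\zeta_j^{gn/2}$ be normalized with the measure $d^nt/n!$.
Then $K=\sum_\mu\Psi_\mu(t)\Psi_\mu^*(t')\prod_jh(k_j)$, with
\[
h(k)=2\pi\left(\frac{2\pi}{L}\right)^{g-1}\frac{\Gamma(k+g/2)}{\Gamma(g)\Gamma(k+1-g/2)}\;.
\]
The shift by $u$ multiplies $\Psi_\mu$ by $\exp(2\pi iu\sum_jk_j/L)$. The integral along a ket is
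$\int(d^nt/n!)\,e^{-i\epsilon\sum t_j}\Psi_\mu\Psi_{\mu'}=\delta_{\mu',\bar\mu}$, and that along a bra is
its conjugate. Momenta $k_j$ on one edge are therefore paired with momenta $M-k_j$ on the other. This
is the Schmidt decomposition of $S_+|0\rangle$ at charge $n$, and it gives
\begin{align}
Y_n&=\sum_{\mu_1\le m}\;\prod_{j=1}^nW(k_j)\;,\label{rods}\\
W(k)&=\left[\lambda^2h(k)h(M-k)\right]^\alpha e^{i\chi+2\pi iuk/L}\;.\nonumber
\end{align}
The $k_j$ are the centers of $n$ hard rods of length $g$ in the interval $[0,M]$.

The last step is to take the logarithm. This needs care, because (\ref{rods}) holds at values of $M$
that depend on $n$. Fix a maximal order $n$, put $p=2\alpha n$, and suppose first that $g$ is real and
larger than $2p+2$. Multiply $h$ by a smooth step, equal to 1 for $k\ge g/2$ and to 0 for $k\le g/2-1$.
By Stirling's formula, $W=z(E)^\alpha e^{i\chi+iuE}+O(1/L)$ for $E=2\pi k/L$ in $[0,\epsilon]$. Moreover,
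its derivatives of order $j\le g-1$ in $k$ and $M$ are $O(L^{-j})$. For all real $\kappa$ and $M$ define
$\Phi_0=1$ and
\begin{equation}
\Phi_n(\kappa)=\sum_{l=0}^\infty W(\kappa-l-g/2)\,\Phi_{n-1}(\kappa-l-g)\;.
\label{rec}
\end{equation}
At integer $m$, $\Phi_n(M)$ is the sum (\ref{rods}).

Vary $M$ at fixed $L$. The difference $\hat Y_n(M)-\Phi_n(M)$ is smaller than any power of $L$ on a
lattice of unit spacing. The $j$th derivative of the second term is $O(L^{n-j})$. That of the first is
$O[L^p\ell^C(\ell/L)^j]$, since each derivative brings down a dipole moment divided by $L$. Lagrange
interpolation through $j=2p+1$ lattice points, with $\delta$ small, shows that the difference is
$O(L^{-p})$ between the lattice points too. The same bound holds at the lower orders. As $\Phi_n=O(L^n)$,
we may replace $\ln\sum_n\hat Y_n$ by $\phi(M)$, where $\phi=\ln\sum_n\Phi_n$.

By (\ref{rec}), $\phi$ vanishes for $\kappa\le0$ and satisfies
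\begin{equation}
1=e^{\phi(\kappa-1)-\phi(\kappa)}+W(\kappa-g/2)\,e^{\phi(\kappa-g)-\phi(\kappa)}\;.
\label{diff}
\end{equation}
At order $n$ in $W$, this expresses $\phi_n(\kappa)-\phi_n(\kappa-1)$ through $W$ and differences of
lower orders. Summing over $O(L)$ unit steps, we find by induction that
$\partial_\kappa^j\phi_n=O(L^{1-j})$ for $j\le g-n$. In particular $\phi''=O(1/L)$, and (\ref{diff})
becomes $1=e^{-\phi'}+We^{-g\phi'}+O(1/L)$. This is (\ref{wu}) with $\Xi=e^{\phi'}$. Therefore
\begin{equation}
\phi(M)=L\int_0^\epsilon\frac{dE}{2\pi}\ln\Xi_g\left[z(E)^\alpha e^{i\chi+iuE}\right]+O(1)\;.
\label{end}
\end{equation}
We have thus identified each coefficient of the rate of $\ln Z_\alpha^+$ for large real $g$. By
(\ref{lemma}) it is meromorphic in $g$. The coefficients of the integral in (\ref{end}) are analytic
for ${\rm Re}\,g>1$, and for $\alpha=1$ the form (\ref{series}) continues them to ${\rm Re}\,g>0$. The
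identity therefore holds in the whole range stated. Together with (\ref{reduce}), it proves
(\ref{main}).

We close with the entanglement. For free electrons it is determined by the charge statistics
\cite{KL}, and for instance $F_2(0,0)=2\,{\rm Re}\,F_1(\pi/2,0)$. From
$\ln\Xi_g=y+(\frac12-g)y^2+\cdots$, the two sides differ here by
$(1-g)\int_0^\epsilon dE\,z^2/\pi$ at order $\lambda^4$. Interactions thus break the relation as soon
as two tunneling events overlap. The rate $F_\alpha(0,0)$ is invariant under the duality
(\ref{dual}), so we expect it to describe weak backscattering as well. It is not a power series in
$\lambda^2$ there, and our proof does not apply. Likewise, if the continuation $\alpha\to1$ is
granted, the von Neumann entropy produced by the contact is the thermodynamic entropy of the
exclusion gas.

\end{document}
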